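\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ru}{\mathcal{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bg}{\mathfrak{b}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\dg}{\mathfrak{d}}
\newcommand{\xg}{\mathfrak{x}}
\newcommand{\tp}{\otimes}
\newcommand{\tr}{\triangleright}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Prim}{Prim}
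\DeclareMathOperator{\Max}{Max}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\begin{document}
\title{The orbit method for quantum conjugacy classes of $GL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a closed conjugacy class $O\subset GL(n)$ with eigenvalues $x_1,\dots,x_k$, equipped with the Semenov-Tian-Shansky bracket, and its equivariant quantization $\C_q[O]$. Assume that $q$ is not a root of unity and that $x_i/x_j\notin q^{2\Z}$ for $i\neq j$. Every matrix $g\in O$, diagonal or not, determines an explicit primitive ideal $P_g\subset\C_q[O]$. We prove that $g\mapsto P_g$ induces a torus-equivariant homeomorphism from the space of symplectic leaves of $O$ onto the primitive spectrum of $\C_q[O]$. Exact irreducible representations correspond to the open leaf, which contains all the diagonal matrices. For other reductive groups the homeomorphism is obtained modulo the $2$-torsion of the torus.
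\end{abstract}

\section{Introduction}

Fix a closed conjugacy class $O$ in the complex group $G=GL(n)$, with eigenvalues $x_1,\dots,x_k$ of multiplicities $n_1,\dots,n_k$, and let $T$ be the diagonal torus. The Semenov-Tian-Shansky bracket makes $O$ a Poisson variety. The ring $\C[O]$ has a $U_q(\g)$-equivariant quantization $\C_q[O]$, which is a quotient of the reflection equation algebra, \cite{DM,M1}. Ashton and Mudrov \cite{AM} attached a highest weight module to each point of $O\cap T$ and proved, for formal $q=e^\hbar$, that $\C_q[O]$ acts on it exactly, i.e.\ with zero kernel. The set $O\cap T$ is finite and lies in a single symplectic leaf, the open one.

Here we extend the correspondence between points and representations to the whole of $O$, and to numerical $q$. We assume that
\begin{equation}\label{reg}
q \text{ is not a root of unity},\qquad x_i/x_j\notin q^{2\Z}\quad\text{for } i\neq j,
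\end{equation}
which is automatic in the formal setting. For every $g\in O$ we write down an ideal $P_g\subset \C_q[O]$. Theorem \ref{main} states that these ideals are precisely the kernels of irreducible representations, that $P_g=P_{g'}$ if and only if $g$ and $g'$ lie on the same leaf, and that the resulting bijection
$$
\{\text{symplectic leaves of } O\}\longrightarrow \Prim \C_q[O]
$$
is a $T$-equivariant homeomorphism. The ideal $P_g$ is zero if and only if $g$ lies on the open leaf. Corollary \ref{exact} decides exactness for an arbitrary module and contains the exactness statement of \cite{AM}.

The work that followed \cite{AM} carried its construction over to other groups and to vector bundles, \cite{AM2,BMO,M2}. It deals with $U_q(\g)$-modules, and these see only the open leaf. Beyond such modules, the prime spectrum of the reflection equation algebra was found for $n=2$ in \cite{Eb}, and its irreducible bounded $*$-representations for real $q$ were classified in \cite{DCM,Mo}. The leaves of $O$ are known from \cite{EL,CLT}. A homeomorphism between leaves and primitive ideals is expected for quantized coordinate rings in general, see \cite{Go}, and a $C^*$-algebraic version for compact homogeneous spaces is proved in \cite{NT}. Our theorem confirms this expectation for the closed conjugacy classes of $GL(n)$.

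The $T$-orbits of leaves are labelled by a Bruhat interval, and we first show that the same is true of primitive ideals. For that we compare $\C_q[O]$ with the quantum base affine space studied by Joseph and Gorelik, \cite{Jo,Gor}. The comparison is modelled on Richardson's treatment of intersections of double cosets, \cite{Ri}. Two main problems remain after this step. One is to find the stabilizer of a primitive ideal in $T$, whose group of components depends on the class. We solve it by determining which monomials in quantum minors are squares. The other is to find the closure relations between different $T$-orbits. Here we use central elements of one stratum that are regular along another, as proposed by Brown and Goodearl \cite{BG2}, and we control them with Kashiwara's global bases.

Only the analysis of squares is special to $GL(n)$. For other reductive groups we obtain the homeomorphism after dividing both sides by the finite group $T_2=\{t\in T\mid t^2=1\}$, see Theorem \ref{general}. We do not settle whether this division can be avoided. As usual in the orbit method, irreducible representations are classified up to their kernels and not up to isomorphism.

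Section 2 fixes the classical and quantum setting. Section 3 collects what we need about quantum Schubert varieties, and Section 4 transfers it to $\C_q[O]$. The centres of the strata are computed in Section 5. The last section describes the topology and proves the main theorems.

\section{Preliminaries}

Unless $GL(n)$ is specified, $G$ is any connected complex reductive group and $O\subset G$ is a closed conjugacy class. Let $B_\pm=TN_\pm$ be opposite Borel subgroups, $\Pi^+$ the set of simple roots, and $W$ the Weyl group with its Bruhat order and longest element $w_0$. Let $\La\supset \La^+$ be the character lattice of $T$ and its dominant cone. A weight $\nu$ is \emph{large} if all $(\nu,\al^\vee)$, $\al\in\Pi^+$, are large. The invariant inner product is rational on $\La$. For $GL(n)$ it has the orthonormal basis $\ve_1,\dots,\ve_n$, and we put $\al_i=\ve_i-\ve_{i+1}$, $\om_i=\ve_1+\dots+\ve_i$. The set of highest weights of the $G$-module $\C[O]$ is denoted by $\La(O)$. Ideals are two-sided, a \emph{$T$-ideal} is one that is graded by weights, and $\simeq$ stands for equality up to a non-zero scalar.

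The group $G\times G$ acts on $G$ by left and right translations. It contains the diagonal and the dual Poisson group $G^*=\{(tn_+,t^{-1}n_-)\mid t\in T,\ n_\pm\in N_\pm\}$. Up to a constant factor, the Poisson bracket on $G$ is $\{a,b\}=\sum_i(\xi^ia)(\eta_ib)$, where $\xi^i$ and $\eta_i$ are dual bases in the Lie algebras of $G^*$ and of the diagonal. Conjugation is a Poisson action. Put $O_w=O\cap B_+wB_-$, and let $m_O\in W$ be such that $O\cap B_+m_OB_+$ is dense in $O$. We use the following facts from \cite[Section 2]{EL} and \cite{CLT}. The variety $O_w$ is non-empty if and only if $w\leqslant m_O$. It is then smooth, irreducible, of codimension $l(w)$ in $O$, and is a single $T$-orbit of leaves. The leaves are the connected components of the intersections of $O$ with $G^*$-orbits. For $GL(n)$,
\begin{equation}\label{mO}
m_O=(1,n)(2,n-1)\cdots(r,n+1-r),\qquad r=\min\bigl(n-\max\nolimits_i n_i,\ \lfloor n/2\rfloor\bigr).
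\end{equation}

The $G^*$-orbits in $B_+wB_-$ are the fibres of an equivariant map onto a homogeneous space of $T$. Therefore $O_w=T\times_{T_\Sigma}\Sigma$, where $\Sigma$ is a leaf and $T_\Sigma$ its stabilizer, and the Poisson centre of $\C[O_w]$ is $\C[T/T_\Sigma]$. For $\la\in\La$ define a function on $B_+wB_-$ by $c_w^\la(n_+\dot wtn_-)=t^{-\la}$, where $\dot w$ is the standard representative of $w$. It is a semi-invariant of $G^*$, so the formula for the bracket gives
\begin{equation}\label{poisson}
\{c_w^\la,a\}=\mathrm{const}\cdot(\la+w\la,\wt a)\,c_w^\la a
\end{equation}
for weight vectors $a\in\C[O_w]$, with a universal non-zero constant. The set of leaves is given the quotient of the Zariski topology of $O$.

Let $q\in\C^\times$ not be a root of unity, and fix its logarithm. The quantum group $U=U_q(\g)$ is generated by $e_\al,f_\al$, $\al\in\Pi^+$, and $K_\mu=q^{h_\mu}$, $\mu\in\La$. It has antipode $\gamma$ and comultiplication
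$$
\Delta(e_\al)=e_\al\tp1+K_\al\tp e_\al,\qquad \Delta(f_\al)=1\tp f_\al+f_\al\tp K_{-\al}.
$$
The subalgebras generated by the $e_\al$ and by the $f_\al$ are $U^+$ and $U^-$. The universal R-matrix $\Ru=\Ru^{(1)}\tp\Ru^{(2)}$ is the product of the Cartan factor and a series in $U^-\tp U^+$. By $V_\la$, $\la\in\La^+$, we denote the irreducible module of highest weight $\la$. A \emph{singular} vector is a non-zero weight vector killed by all $e_\al$. The adjoint action is written $u\tr x$.

Let $U^{ev}\subset U$ be generated by $e_\al$, $f_\al K_\al$ and $K_{2\mu}$, so that $U=\bigoplus_{\xi\in\La/2\La}K_\xi U^{ev}$. The locally finite part of $U^{ev}$ is the reflection equation algebra $\C_q[G]$. It is noetherian, it contains $K_{-2\mu}$ for $\mu\in\La^+$, and inverting these elements gives back $U^{ev}$, see \cite{Jo,VY}. For a finite dimensional module $V$, let $\Q_V\in\End(V)\tp U$ be the image of $\Ru_{21}\Ru$. The entries of $\Q_V^{\pm1}$ lie in $\C_q[G]$.

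We call a quotient $S$ of $\C_q[G]$ by a $U$-invariant ideal a \emph{quantization of $O$} if
\begin{itemize}
\item[(Q1)] $S$ is a domain,
\item[(Q2)] the only $U$-invariant ideals of $S$ are $0$ and $S$,
\item[(Q3)] the set of highest weights of $S$ is $\La(O)$.
\end{itemize}
Nothing else about $S$ will be used. Before checking these properties for $GL(n)$ we record a device that occurs several times.

\begin{lemma}\label{top}
Let $\mathcal C$ be a locally finite $U_q(\bg_+)$-module algebra graded by weights, where $q=1$ is allowed. If a product of two singular vectors is never zero, then $\mathcal C$ is a domain. In that case every relation $y_1\cdots y_s\simeq y_{s+1}\cdots y_t$ between non-zero weight vectors implies the same relation between some singular vectors $y_i'\in U^+y_i$, with $y_i'=y_j'$ whenever $y_i=y_j$. The same holds for $U_q(\bg_-)$ and lowest vectors.
\end{lemma}
\begin{proof}
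For a weight vector $y\neq0$ let $\partial_\al y$ be the last non-zero vector in the sequence $e_\al^iy$. If $\partial_\al y=e_\al^iy$ and $\partial_\al y'=e_\al^jy'$, then the $q$-Leibniz rule gives $e_\al^{i+j}(yy')\simeq\partial_\al y\,\partial_\al y'$ and $e_\al^{i+j+1}(yy')=0$. A suitable finite sequence of the operations $\partial_\al$ makes all vectors of a given finite set singular. Hence $yy'\neq0$, and then $\partial_\al(yy')\simeq\partial_\al y\,\partial_\al y'$.
\end{proof}

Let $G=GL(n)$ and $\lv=\mathfrak{gl}(n_1)\oplus\dots\oplus\mathfrak{gl}(n_k)$. Take a complex weight $\la$ that is constant on the blocks and satisfies $q^{2(\la,\ve_j)-2j+2}=x_i$ when $j$ is the first index of the $i$-th block. Let $M_\la$ be the parabolic Verma module. Define $\C_q[O]$ as the image of $\C_q[G]$ in $\End(M_\la)$. For $q=e^\hbar$ this is the algebra of \cite{DM,M1,AM} with scalars extended to the algebraic closure of $\C(\!(\hbar)\!)$. That field is isomorphic to $\C$, so the formal case is included in ours. The next fact is known for generic parameters, and we prove it in the range we need.

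\begin{propn}\label{gl}
Under the conditions (\ref{reg}), the algebra $\C_q[O]$ satisfies (Q1)--(Q3).
\end{propn}
\begin{proof}
We check these properties for the locally finite part $E$ of $\End(M_\la)$ and then show that $E=\C_q[O]$. For $\lv$-dominant $\xi\in\La$, the central character of the parabolic Verma module $M_{\la+\xi}$ is given by the multiset $\{q^{2(\la+\xi,\ve_j)-2j+2}\}_{j=1}^n$. By (\ref{reg}) it determines $\xi$. Hence all $M_{\la+\xi}$ are irreducible, and $V\tp M_\la$ is a direct sum of them for every finite dimensional $V$. The multiplicity of an irreducible $V$ in $E$ is $\dim\Hom_U(V\tp M_\la,M_\la)=\dim V^\lv$, which gives (Q3).

If $V\subset E$ is a non-zero finite dimensional submodule, the evaluation map $V\tp M_\la\to M_\la$ has an equivariant section. Its components lie in $E$, so $1\in VE$. This gives (Q2). The lowest vectors of $E$ commute with $U^-$. By the PBW theorem, $M_\la$ is free of rank one over the subalgebra of $U^-$ generated by the root vectors of the nilradical. This subalgebra is a domain, so the lowest vectors are injective operators. Now (Q1) follows from Lemma \ref{top}.

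The space $E$ is spanned by the matrix entries of $U$-endomorphisms of the modules $(\C^n)^{\tp d}\tp M_\la$. The Hecke braid matrices and $\Q_{\C^n}$ define on such a module an action of the Ariki--Koike algebra with parameters $x_1,\dots,x_k$, cf.\ \cite{OR}. Under (\ref{reg}) this algebra is semisimple, \cite{AK}. Its simple modules have bases labelled by the standard multitableaux of a given shape, on which the Jucys--Murphy elements act by the numbers $x_iq^{2\,\mathrm{content}}$, and these eigenvalues determine the tableau. Decomposing the tensor product one factor at a time gives a basis of the multiplicity space of $M_{\la+\xi}$ with the labels and eigenvalues of shape $\xi$. So the multiplicity spaces are simple and pairwise non-isomorphic. Therefore the braid matrices and $\Q_{\C^n}$ generate all $U$-endomorphisms, and $E=\C_q[O]$.
\end{proof}

Finally we recall the Goodearl--Letzter stratification, \cite[II.2, II.3, II.7, II.8]{BG1}. Let $S$ be a $\La$-graded noetherian $\C$-algebra of countable dimension. Every prime ideal of $S$ is an intersection of primitive ones. The largest $T$-ideal in a prime is prime, and the primes with the same largest $T$-ideal form a stratum. If there are finitely many strata, the primitive ideals are those maximal in their strata. If such an algebra has no non-trivial $T$-ideals, then its centre is the group algebra of a sublattice of $\La$, and its ideals correspond bijectively, by extension, to the ideals of the centre.

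\section{Quantum Schubert varieties}

In this section the value $q=1$ is allowed. Let $R=\bigoplus_{\la\in\La^+}V_\la$ be the $U$-module algebra with the Cartan product. We call $\la$ the degree of a vector in $V_\la$. Let $v_{w\la}\in V_\la$ be the extremal vectors obtained from the highest vector $v_\la$ by divided powers of the $f_\al$. They satisfy $v_{w\la}v_{w\mu}=v_{w(\la+\mu)}$. Taking the coefficient of $v_{w\la}$ defines a character $\epsilon_w$ of $R$, and we write $\epsilon=\epsilon_1$.

By a \emph{$\bg$-ideal} we mean a $U_q(\bg_+)$-invariant ideal that is graded by degree. The largest $\bg$-ideal containing none of the vectors $v_{w\la}$ is
$$
\p_w=\bigoplus\nolimits_\la\{r\in V_\la\mid \epsilon_w(U^+r)=0\}.
$$
Put $R_w=R/\p_w$. The singular vectors of $R_w$ are the multiples of the $v_{w\la}$. For regular $\la$, the inclusion $v_{w\la}\in U^+v_{u\la}$ holds if and only if $w\leqslant u$. Therefore $\p_w\subset\p_u$ if and only if $w\leqslant u$. By Lemma \ref{top}, $F\tp R_w$ is a domain for every domain $F$. At $q=1$ we have $v_{w\la}=\dot wv_\la$. The functions $g\mapsto\epsilon(g^{-1}r)$ then identify $R$ with $\C[G/N_-]$ and $\p_w$ with the ideal of $B_+wB_-/N_-$.

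For $r\in V_\mu$ and $r'\in V_\la$ one has $rr'=q^{-(\la,\mu)}(\Ru^{(2)}r')(\Ru^{(1)}r)$, since both sides are equivariant and agree on highest vectors. Thus, if $d\in V_\la$ is singular modulo a $\bg$-ideal, then modulo that ideal
\begin{equation}\label{normalR}
rd=q^{(\wt r,\wt d)-(\la,\mu)}dr .
\end{equation}
The following result is due to Joseph, see \cite{Jo,Gor}. We include the short proof.

\begin{lemma}\label{joseph}
Let $q\neq1$. Let $\p$ be a $\bg$-ideal containing no $V_\la$, such that any two non-zero $\bg$-ideals of $R/\p$ have non-zero product. Then $\p=\p_w$ for some $w\in W$.
\end{lemma}
\begin{proof}
Let $d,d'\in R/\p$ be singular of degrees $\la,\la'$. By (\ref{normalR}) they are normal, so $dd'\neq0$. Applying (\ref{normalR}) twice we get $(\wt d,\wt d')=(\la,\la')$. For $d'=d$ this says that $\wt d=w\la$ for some $w$. Fix such a vector $d$ with regular $\la$. The same equality then forces $\wt d'=w\la'$ for all $d'$. Every degree of $R/\p$ contains a singular vector, so $\p\subset\p_w$. The quotient $\p_w/\p$ has no singular vectors, hence is zero.
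\end{proof}

Invert the normal elements $v_{w\la}$ in $R_w$, and extend $\la\mapsto v_{w\la}$ to a homomorphism $\la\mapsto d_w^\la$ defined on $\La$. The set $\dg_\la=\{r\in R_w\mid rd_w^\la\in R_w\}$ is a $\bg$-ideal, because
\begin{equation}\label{cond}
\dg_\la v_{w\la'}=R_wv_{w\la'}\cap R_wv_{w\la''}\qquad\text{for }\la=\la'-\la'',\quad \la',\la''\in\La^+.
\end{equation}
For $w\leqslant u$ define
$$
\La^+_{wu}=\{\la\in\La\mid\dg_\la\not\subset\p_u/\p_w\},\qquad \La_{wu}=\La^+_{wu}\cap(-\La^+_{wu}).
$$
So $\la\in\La^+_{wu}$ means that $v_{u\nu}\in\dg_\la$ for large $\nu$. At $q=1$ it means that $d_w^\la$ is regular at the generic point of $B_+uB_-/N_-$.

\begin{propn}\label{basis}
\begin{itemize}
\item[(i)] The ideals $R_wv_{w\la}$, $\la\in\La^+$, generate a distributive lattice.
\item[(ii)] The set $\La^+_{wu}$ is the same for all $q$, including $q=1$.
\item[(iii)] If $\la\in\La_{wu}$, then $w\la=u\la$, and $v_{u\nu}d_w^\la=v_{u(\nu+\la)}$ in $R_w$ for large $\nu$.
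\item[(iv)] If $u'\la=w\la$ for all $u'\in[w,u]$, then $\la\in\La_{wu}$.
\end{itemize}
\end{propn}
\begin{proof}
We use the following part of \cite[Proposition 8.2.2]{Ka}. As $b$ runs over the canonical basis of $U^-$, the non-zero vectors $bv_{w\nu}$ are pairwise distinct elements of the canonical basis of $V_\nu$. This holds over Laurent polynomials in $q$ and so specializes to all our values of $q$.

Let $\langle\cdot,\cdot\rangle$ be the symmetric form on $V_\nu$ for which $e_\al$ is adjoint to $f_\al$ and $\langle v_\nu,v_\nu\rangle=1$. Then $\epsilon_w=\langle v_{w\nu},\cdot\rangle$ and $\p_w\cap V_\nu=(U^-v_{w\nu})^\perp$. So each $\p_w$ is spanned by a part of the dual canonical basis. The remaining part is a basis of $R_w$, labelled in degree $\nu$ by those $b$ for which $bv_{w\nu}\neq0$. The formula for $\Delta(e_\al)$ gives $\epsilon_w\bigl(x(rv_{w\la})\bigr)=\epsilon_w(xr)$ for $x\in U^+$. In other words,
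$$
\langle bv_{w(\nu+\la)},rv_{w\la}\rangle=\langle bv_{w\nu},r\rangle,\qquad r\in V_\nu .
$$
Hence right multiplication by $v_{w\la}$ sends each basis vector of $R_w$ to the basis vector with the same label, cf.\ \cite{Ki}. It follows that the ideals $R_wv_{w\la}$, $\dg_\la$ and $\p_u/\p_w$ are spanned by subsets of one basis, and that these subsets do not depend on $q$. This proves (i) and (ii).

Let $\la\in\La_{wu}$. For large $\nu$, the product $v_{u\nu}d_w^\la$ is a basis vector of degree $\nu+\la$ and weight $u\nu+w\la$. Therefore $u^{-1}w\la\leqslant\la$. The same holds for $-\la$, so $w\la=u\la$. The only basis vector of weight $u(\nu+\la)$ in this degree is $v_{u(\nu+\la)}$, which proves (iii).

By (ii) it suffices to check (iv) at $q=1$. The closure of $B_+wB_-/N_-$ in $G/N_-$ is normal. Its boundary divisors correspond to the covers $ws_\bt$ of $w$, and by Chevalley's formula $d_w^\la$ has order $(\la,\bt^\vee)$ along such a divisor, see \cite{BK}. If the divisor contains the cell of $u$, then $ws_\bt\in[w,u]$, and this order is zero by assumption.
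\end{proof}

\section{The $U_q(\g)$-algebra $R\tp\C_q[O]$}

Fix a quantization $S$ of $O$. In an irreducible module $V$ of lowest weight $-\mu$, consider the row of $\Q_V$ labelled by the lowest vector. Its diagonal entry is $K_{-2\mu}$, and its entries span $U^+\tr K_{-2\mu}$. Since $\Q_V$ is invertible,
\begin{equation}\label{row}
(U^+\tr K_{-2\mu})\,S=S .
\end{equation}
In particular $K_{-2\mu}\neq0$ in $S$. Inverting these normal elements we obtain a domain $F\supset S$, which is a quotient of $U^{ev}$. Every ideal of $F$ is graded by weights and invariant under the adjoint action. So $F$ is simple by (Q2). Its centre is a field of countable dimension over $\C$, hence equals $\C$. Let $\bar U=\bigoplus_{\xi\in\La/2\La}K_\xi F$ be the corresponding quotient of $U$.

The ordinary tensor product of algebras $\bar U\tp R$ is a $U$-module algebra under the action $u\tr(x\tp r)=u^{(1)}x\gamma(u^{(3)})\tp u^{(2)}r$. Explicitly,
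\begin{align}
e_\al\tr(x\tp r)&=e_\al x\tp r+K_\al x\tp e_\al r-K_\al xK_{-\al}e_\al\tp K_\al r,\label{eact}\\
f_\al\tr(x\tp r)&=f_\al xK_\al\tp K_{-\al}r+xK_\al\tp f_\al r-xf_\al K_\al\tp r.\label{fact}
\end{align}
We work in the subalgebra $\Bc=\bigoplus_\xi K_\xi F\tp R[\xi]$, where $R[\xi]$ is the weight space, and identify $F$ with $F\tp1$. Define two maps $R\to\Bc$ by
$$
\iota_+(r)=\Ru_{21}(1\tp r),\qquad \iota_-(r)=\Ru^{-1}(1\tp r).
$$
By the axioms of the R-matrix they are equivariant algebra homomorphisms, and
\begin{equation}\label{braid}
\iota_+(r)\,a=(\Ru^{(2)}\tr a)\,\iota_+(\Ru^{(1)}r),\qquad a\in S .
\end{equation}
As $\Ru$ is invertible, $\iota_+(R)S=S\iota_+(R)$ and $\iota_+(R)F=\Bc$. For a basis $\{r_i\}$ of $V_\la$, the identity $\Ru_{21}=\Ru^{-1}(\Ru\Ru_{21})$ reads $\iota_+(r_j)=\sum_i\iota_-(r_i)(\Q_{V_\la})_{ij}$. Therefore
$$
\Ac=\iota_+(R)S=\iota_-(R)S
$$
is a subalgebra of $\Bc$ graded by degree. Each of the two maps $r\tp a\mapsto\iota_\pm(r)a$ is an isomorphism of $U$-modules from $V_\la\tp S$ onto the component $\Ac_\la$. If $\ag\subset R$ is a $U_q(\bg_+)$-submodule, then $\Ru^{\pm1}$ preserves $\bar U\tp\ag$, and so
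$$
\Ac(\ag):=\Ac\cap(\bar U\tp\ag)=\iota_-(\ag)S .
$$

Define $\pi\colon\Ac\to S$ by $\pi(y)=K_{-\la}(\id\tp\epsilon)(y)$ for $y\in\Ac_\la$. Then
\begin{equation}\label{pi}
\pi\bigl(\iota_+(r)a\bigr)=\epsilon(r)a,\qquad \pi(y)\pi(y')=q^{(\mu,\,\wt\pi(y))}\pi(yy')
\end{equation}
for weight vectors $y\in\Ac_\la$ and $y'\in\Ac_\mu$. Put
$$
\psi=\pi\circ\iota_-\colon R\to S,\qquad z_\nu=\iota_+(v_\nu).
$$
The elements $\psi(r)$, $r\in V_\la$, are linear combinations of entries in the top row of $\Q_{V_\la}^{-1}$. Note that $\pi(z_\nu y)=\pi(y)$.

We treat the classical case at the same time and refer to it as $q=1$. In that case $S=F=\bar U=\C[O]$ and $K_\mu=1$, while $\Ac=\Bc=\C[O]\tp R$ is the algebra of $R$-valued functions on $O$ with the diagonal action. We set
$$
\iota_+(r)(g)=gr,\qquad \iota_-(r)(g)=r,\qquad \pi(y)(g)=\epsilon\bigl(g^{-1}y(g)\bigr).
$$
The properties of $\Ac$, $\iota_\pm$ and $\pi$ listed above remain true. \emph{Through Proposition \ref{closure}, all statements include the case $q=1$ unless it is explicitly excluded.}

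\begin{lemma}\label{lift}
For a weight vector $a\in S$ and large $\nu$ there is a unique $U^+$-invariant $a^{(\nu)}\in\Ac_\nu$ with $\pi(a^{(\nu)})=a$. Let $\Jc$ be a $\bg$-ideal of $\Ac$. Then $\pi(\Jc)$ is a $T$-ideal of $S$, and $a\in\pi(\Jc)$ if and only if $a^{(\nu)}\in\Jc$ for large $\nu$. If a weight vector $y\in\Ac_\la$ is $U^+$-invariant modulo $\Jc$, then $\pi(y)^{(\nu+\la)}\equiv z_\nu y$ modulo $\Jc$ for large $\nu$.
\end{lemma}
\begin{proof}
Let $X$ be a finite dimensional weight $U_q(\bg_+)$-module. The $U^+$-invariants in $V_\nu\tp X$ correspond to $U^+$-homomorphisms from the dual of $V_\nu$ to $X$, cf.\ \cite[Lemma 4.1]{AM}. That dual is the quotient of $U^+$ by the left ideal generated by the $e_\al^{(\nu,\al^\vee)+1}$. Hence $\epsilon\tp\id$ maps the invariants injectively into $X$, and onto $X$ if $\nu$ is large. Together with (\ref{pi}), this gives the first statement.

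Apply the same fact to $X=U_q(\bg_+)\tr y$ for a weight vector $y\in\Ac_\la$. For large $\nu$ we get
$$
\pi(y)^{(\nu+\la)}=z_\nu y+\sum\nolimits_i\iota_+(r_i)y_i,\qquad r_i\in V_\nu,\quad y_i\in\sum\nolimits_\al U^+e_\al\tr y .
$$
This proves the last statement and shows that $\pi(y)^{(\nu+\la)}\in\Jc$ when $y\in\Jc$. By (\ref{pi}), the spaces $\pi(\Jc\cap\Ac_\la)$ are $T$-ideals and form a directed family with union $\pi(\Jc)$. The remaining assertions follow.
\end{proof}

For a $\bg$-ideal $\ag\subset R$ put
$$
\Psi(\ag)=\pi\bigl(\Ac(\ag)\bigr)=\psi(\ag)S .
$$

\begin{propn}\label{lattice}
The map $\Psi$ preserves sums, products and finite intersections. If $q\neq1$, every $T$-ideal of $S$ has the form $\Psi(\ag)$.
\end{propn}
\begin{proof}
The statement on sums is clear, that on products follows from (\ref{pi}), and that on intersections from Lemma \ref{lift}. Let $q\neq1$. Any $T$-ideal of $S$ equals $\pi(\Jc)$, where $\Jc$ is the $\bg$-ideal generated by the lifts $a^{(\nu)}$ of its weight vectors. So it is enough to show that every $\bg$-ideal $\Jc\subset\Ac$ has the form $\Ac(\ag)$.

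The space $\Jc F=\bigcup_\mu\Jc K_{2\mu}$ is $U_q(\bg_+)$-invariant. It is preserved by the diagonalizable operators $y\mapsto K_{-2\mu}yK_{2\mu}$, $\mu\in\La^+$, hence by their inverses. It is therefore an $F$-bimodule and an ideal of $\Bc=\Ac F$. It is graded by the degree, by the total weight and by the weight of the first factor, hence also by the weight of the second factor. Each $K_\xi F$ is a simple $F$-bimodule with only scalar endomorphisms. Consequently $\Jc F=\Bc\cap(\bar U\tp\ag)$ for a graded ideal $\ag\subset R$, which is a $\bg$-ideal by (\ref{eact}).

Suppose that $\Ac(\ag)=\Ac\cap\Jc F$ is larger than $\Jc$. Then it contains a vector $y\notin\Jc$ that is singular modulo $\Jc$, and $yK_{-2\mu}\in\Jc$ for some $\mu\in\La^+$. Applying $U^+$ we get $y\,(U^+\tr K_{-2\mu})\subset\Jc$. By (\ref{row}) this gives $y\in\Jc$, a contradiction.
\end{proof}

Let $X_\nu\subset V_\nu$ be the smallest subspace such that $z_\nu\in\bar U\tp X_\nu$.

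\begin{lemma}\label{demazure}
There is $m\in W$ such that $X_\nu=U^+v_{m\nu}$ for all $\nu\in\La^+$. If $q=1$, then $m=m_O$.
\end{lemma}
\begin{proof}
For $q=1$ the space $X_\nu$ is the span of $Ov_\nu$. It is $B_+$-invariant, lies in the span of $B_+\dot m_Ov_\nu$ and meets this orbit, whence the claim.

Let $q\neq1$. The space $X_\nu$ is graded by weights. It is $U^+$-invariant by (\ref{eact}), because $z_\nu$ is singular. The embeddings $V_{\nu+\mu}\subset V_\nu\tp V_\mu$ make $\bigoplus_\nu V_\nu^*$ a module algebra isomorphic to $R$, with $V_\nu^*\cong V_{-w_0\nu}$. Since $(\Delta\tp\id)\Ru=\Ru_{13}\Ru_{23}$, the maps $\varphi\mapsto(\id\tp\varphi)(z_\nu)$ form an anti-homomorphism from this algebra to $\bar U$. It takes each weight vector of $V_\nu^*$ into one of the spaces $K_\xi F$, whose non-zero elements are not zero divisors. Its kernel in $V_\nu^*$ is $X_\nu^\perp\neq V_\nu^*$. By Lemma \ref{joseph}, $\bigoplus_\nu X_\nu^\perp=\p_u$ for some $u$. Thus $X_\nu$ is the smallest $U_q(\bg_+)$-submodule containing the weight $uw_0\nu$, and we put $m=uw_0$.
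\end{proof}

We can now write $z_\nu=\iota_-(v_{m\nu})p_\nu+\sum_j\iota_-(r_j)a_j$, where $p_\nu,a_j\in S$ and the weights of the $r_j$ are higher than $m\nu$. Then
\begin{equation}\label{pnu}
(\id\tp\epsilon_m)(z_\nu)=K_{-m\nu}\,p_\nu\neq0 .
\end{equation}
Since $z_\nu$ is singular, so is $p_\nu$. Its weight is $\nu-m\nu$. From (\ref{pnu}) and (\ref{braid}) we get
\begin{equation}\label{pcomm}
p_\nu p_\mu\simeq p_{\nu+\mu},\qquad p_\nu a\simeq a\,p_\nu\quad\text{for all singular }a\in S.
\end{equation}

Put $P_w=\Psi(\p_w)$ and $S_w=S/P_w$. The algebra $\Ac_w=\Ac/\Ac(\p_w)$ is contained in $\Bc_w=\bigoplus_\xi K_\xi F\tp R_w[\xi]$. The product in $\Bc_w$ agrees with that in $F\tp R_w$ up to scalars on homogeneous elements, so $\Bc_w$ and $\Ac_w$ are domains. In $\Ac_w$ we have
\begin{equation}\label{iotaw}
\iota_-(v_{w\la})=K_{-w\la}\tp v_{w\la}.
\end{equation}

\begin{propn}\label{primes}
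The ideal $P_w$ is proper if and only if $w\leqslant m$. For such $w$, the algebra $S_w$ is a domain in which the elements $\psi(v_{w\la})$ and the singular vectors of $S$ are non-zero. Moreover, $\Psi(\ag)\subset P_w$ if and only if $\ag\subset\p_w$.

If $q=1$, then $P_w$ is the ideal of the closure of $O_w$. If $q\neq1$, the $P_w$ with $w\leqslant m$ are all the prime $T$-ideals of $S$, and every non-zero $T$-ideal of $S_w$ contains some $\psi(v_{w\la})$.
\end{propn}
\begin{proof}
For regular $\nu$, the lift $1^{(\nu)}=z_\nu$ is non-zero in $\Ac_w$ if and only if $v_{w\nu}\in X_\nu$, that is, $w\leqslant m$. Assume this. As $(ab)^{(\nu+\mu)}\simeq a^{(\nu)}b^{(\mu)}$ and $\Ac_w$ is a domain, $S_w$ is a domain by Lemma \ref{lift}. By the last part of that lemma, $\pi(y)\neq0$ in $S_w$ for every singular $y\in\Ac_w$ of a given degree. This applies to $\iota_-(v_{w\la})$ and to the singular vectors of $S$. If $\ag\not\subset\p_w$, then $\ag$ contains some $v_{w\la}$, so $\Psi(\ag)$ contains $\psi(v_{w\la})\notin P_w$.

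For $q=1$ the zero set of the prime ideal $P_w$ is $O\cap\overline{B_+wB_-}$, and $O_w$ is a non-empty open subset of it. For $q\neq1$ let $P$ be a prime $T$-ideal, and let $\p$ be the largest $\bg$-ideal with $\Psi(\p)\subset P$. By Proposition \ref{lattice}, $\Psi(\p)=P$. Since $\Psi$ preserves products and $\psi(V_\la)S=S$, Lemma \ref{joseph} applies to $\p$. The last statement follows from Proposition \ref{lattice} and the previous paragraph.
\end{proof}

From now on $w\leqslant m$. By (\ref{pi}) and (\ref{iotaw}), the elements $\psi(v_{w\la})$ are normal in $S_w$. Let $S_w^\circ$ be the algebra obtained by inverting them. The map $\psi$ extends to the localization of $R_w$, still obeying the product rule (\ref{pi}). For $\la\in\La$ put
$$
c_w^\la=q^{\frac12(\la,w\la-\la)}\psi(d_w^\la)\in S_w^\circ .
$$
This element has weight $w\la-\la$. From (\ref{pi}) and (\ref{iotaw}) we find
\begin{equation}\label{normal}
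c_w^\la a=q^{-(\la+w\la,\wt a)}a\,c_w^\la,\qquad c_w^\la c_w^\mu=q^{\frac12(\mu,w\la)-\frac12(\la,w\mu)}c_w^{\la+\mu}.
\end{equation}
For $q=1$ we have $S_w^\circ=\C[O_w]$, and $c_w^\la$ is the function introduced in Section 2.

Let $J\subset\Pi^+$ consist of the simple roots orthogonal to $\La(O)$. Let $\lv_J$ be the corresponding Levi subalgebra and $w_J$ the longest element of its Weyl group.

\begin{lemma}\label{mJ}
One has $m=w_Jw_0$. In particular, $m=m_O$ for all $q$.
\end{lemma}
\begin{proof}
Since $\nu-m\nu\in\La(O)$ for all $\nu\in\La^+$, the element $m$ fixes every root in $J$. It suffices to show that $m^{-1}\al<0$ for simple $\al\notin J$, because then $m^{-1}w_J$ makes all simple roots negative. For such $\al$ choose a singular $a\in S$ with $(\wt a,\al)>0$.

Let $q\neq1$ and $b=f_\al\tr a$. Then $e_\al\tr b\simeq a$, and the other $e_\bt$ kill $b$. By (\ref{braid}),
$$
z_\nu b=\kappa\,bz_\nu+\kappa'a\,(f_\al\tr z_\nu)
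$$
with scalars $\kappa$ and $\kappa'\neq0$. Hence $f_\al\tr z_\nu\in\bar U\tp X_\nu$, and $f_\al X_\nu\subset X_\nu$ by (\ref{fact}). The lowest weight of $X_\nu$ is $m\nu$, so $(m\nu,\al)\leqslant0$ for all $\nu\in\La^+$, as required.

Let $q=1$ and suppose that $m^{-1}\al>0$. As $\nu-m\nu$ is dominant for all $\nu\in\La^+$, we have $m^{-1}\al\leqslant\al$, so $m\al=\al$. Then $s_\al m=ms_\al>m$, and $\overline{B_+mB_-}$ is invariant under left and right translations by the rank one simple subgroup $G_\al$. Thus $G_\al$ acts on $O_m=O\cap\overline{B_+mB_-}$, and it fixes the invertible function $c=c_m^\al$. Since $G_\al$ is a Poisson subgroup, the operator $c^{-1}\{c,\cdot\}$ commutes with it. By (\ref{poisson}) this operator is a non-zero multiple of $h_\al$. So $G_\al$ acts trivially on $O_m$. This is impossible, since $a$ is non-zero on $O_m$ by Proposition \ref{primes}.
\end{proof}

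\section{Central elements}

We begin with the behaviour of $c_w^\la$ along a smaller stratum. For $w\leqslant u\leqslant m$ we denote the projection $S_w\to S_u$ by a bar. Put $D_\la=\{a\in S_w\mid ac_w^\la\in S_w\}$.

\begin{lemma}\label{res}
The $T$-ideal $D_\la$ has non-zero image in $S_u$ if and only if $\la\in\La^+_{wu}$. In that case it contains $\psi(v_{u\nu})$ for large $\nu$, and for all $a\in D_\la$
$$
\overline{ac_w^\la}=\bar a\,c_u^\la\quad\text{if }\la\in\La_{wu},\qquad \overline{ac_w^\la}=0\quad\text{if }\la\notin\La_{wu}.
$$
\end{lemma}
\begin{proof}
Applying $\Psi$ to (\ref{cond}) we get $D_\la=\Psi(\dg_\la)$. With Proposition \ref{primes} this gives the first two assertions. If $-\la\notin\La_{wu}^+$, then $ac_w^\la\in D_{-\la}$ vanishes in $S_u$.

Let $\la\in\La_{wu}$ and $b=\psi(v_{u\nu})$ with $\nu$ large. By Proposition \ref{basis}(iii) and (\ref{pi}), $bc_w^\la=\kappa\,\psi(v_{u(\nu+\la)})$ in $S_w$ and $\bar bc_u^\la=\kappa\,\psi(v_{u(\nu+\la)})$ in $S_u$. The scalar $\kappa$ is the same because $w\la=u\la$. For the same reason, $c_w^\la$ and $c_u^\la$ commute with a weight vector $a$ by the same power of $q$. Hence $\bar b\cdot\overline{ac_w^\la}=\bar b\,\bar a\,c_u^\la$, and we cancel $\bar b\neq0$.
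\end{proof}

Let $Z_w$ be the centre of $S_w^\circ$, or its Poisson centre if $q=1$. For $q\neq1$ the algebra $S_w^\circ$ has no non-trivial $T$-ideals, by Proposition \ref{primes}. So the facts recalled in Section 2 give the following. The algebra $Z_w$ is the group algebra of its lattice of weights. Its maximal ideals generate in $S_w^\circ$ the primitive ideals of the stratum of $P_w$ if $q\neq1$, and the ideals of the leaves in $O_w$ if $q=1$.

\begin{lemma}\label{square}
If $z\in Z_w$ is a non-zero vector of weight $\mu$, then $w\mu=-\mu$ and $z^2\simeq c_w^{-\mu}$. The $T_2$-invariants in $Z_w$ have the basis $\{c_w^\la\mid w\la=-\la\}$.
\end{lemma}
\begin{proof}
The element $z$ commutes with all $c_w^\la$. By (\ref{normal}) or (\ref{poisson}), $(\la+w\la,\mu)=0$ for all $\la$, so $w\mu=-\mu$. If $w\la=-\la$, then $c_w^\la$ is central of weight $-2\la$. The weight spaces of $Z_w$ are one-dimensional, and the $T_2$-invariant ones are those with weights in $2\La$.
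\end{proof}

Let $\La_w^0$ be the group of all $\la\in\La$ for which $c_w^\la$ is a scalar. It coincides with the set of $\la$ orthogonal to all weights of $S_w$. Indeed, either condition implies $w\la=\la$, and then both say that the weight zero element $c_w^\la$ is central.

\begin{propn}\label{scalars}
The group $\La_w^0$ does not depend on $q$. Namely,
$$
\La_w^0=\{\la\in\La\mid \la\perp\La(O)\ \text{ and }\ u\la=\la\ \text{ for all }u\in[w,m]\}.
$$
\end{propn}
\begin{proof}
By Proposition \ref{primes}, the elements of $\La(O)$ and all $u\nu-\nu$ with $u\in[w,m]$, $\nu\in\La^+$, are weights of $S_w$. This gives one inclusion. Let $\la$ belong to the right-hand side.

Suppose first that $w=m$. By Lemma \ref{mJ}, the degree $\nu$ part of $R_m$ is the irreducible $U_q(\lv_J)$-module $V'$ generated by the lowest vector of $V_\nu$. Its highest vector is $v_{m\nu}$. Given a weight vector $a\neq0$ in $S_m$, write its lift in $\Ac_m$ as $\sum_j\iota_-(r_j)a_j$, with $r_j$ from a weight basis of $V'$ and $a_j\neq0$. Choose $j$ with $\wt r_j$ minimal. Then $a_j$ is singular, so it lies in the sum $S'$ of the one-dimensional $U_q(\lv_J)$-submodules of $S$. The projection of the lift to $V'\tp S'$ is killed by $e_\al$, $\al\in J$, and hence lies in $v_{m\nu}\tp S'$. So $r_j\simeq v_{m\nu}$, and $\wt a=\wt a_j-(\nu-m\nu)$ is orthogonal to $\la$. Thus $\la\in\La_m^0$.

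Let $w<m$ and $q=1$. Choose $u\leqslant m$ covering $w$. By descending induction, $\la\in\La_u^0$. The subalgebra of $S_w$ spanned by the vectors with weights orthogonal to $\la$ therefore maps onto $S_u$. The kernel is non-zero, as it contains $c_w^\nu$ for regular dominant $\nu$. So the transcendence degree of this subalgebra is at least $\dim O_u+1=\dim O_w$. A non-zero vector of any other weight would be transcendental over it. Hence there is none.

Let $w<m$ and $q\neq1$. By Proposition \ref{basis}(iv), $\la\in\La_{wm}$. Every proper $T$-ideal of $S$ lies in a prime $T$-ideal and hence in $P_m$. So Lemma \ref{res} shows that $c=c_w^\la$ lies in $S_w$ and is congruent modulo $P_m$ to the scalar $\kappa=c_m^\la\neq0$. Suppose that a weight vector $a\neq0$ in $S_w$ has $(\la,\wt a)\neq0$. Then $ca=\theta ac$ with $\theta\neq1$, and
$$
(\theta-1)\kappa\,a=(c-\kappa)a-\theta a(c-\kappa).
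$$
So $a$ lies in all powers of $P_m/P_w$. Their intersection is then a non-zero $T$-ideal and contains some $\psi(v_{w\si})$. By Lemma \ref{lift}, for each $l$ there is $\nu$ such that $z_\nu\iota_-(v_{w\si})\in\Ac(\p_m^l+\p_w)$. By (\ref{pnu}) and (\ref{iotaw}), the non-zero vector $v_{m\nu}v_{w\si}\in R_w$ lies in the image of $\p_m^l$.

Define the depth of a vector in $R$ of degree $\tau$ and weight $\xi$ as the height of $\tau-m^{-1}\xi$. Depth is additive under multiplication and positive on $\p_m$. So the depth of $v_{m\nu}v_{w\si}$ is at least $l$. But it equals the height of $\si-m^{-1}w\si$, which does not depend on $l$. This contradiction shows that $\la\in\La_w^0$.
\end{proof}

By (\ref{normal}) and (\ref{poisson}), the element $c_w^\la$ is central if and only if $\la$ belongs to the lattice
\begin{equation}\label{Lw}
L_w=\{\la\in\La\mid\la+w\la\in\La_w^0\}.
\end{equation}
This lattice does not depend on $q$. The second exponent in (\ref{normal}) is skew-symmetric and so vanishes on $L_w$. Thus $c_w^\la c_w^\mu=c_w^{\la+\mu}$ for $\la,\mu\in L_w$.

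\begin{propn}\label{centre}
If $G=GL(n)$, then $Z_w$ is spanned by the elements $c_w^\la$, $\la\in L_w$.
\end{propn}
\begin{proof}
Let $z\in Z_w$ be non-zero of weight $\mu$. Take $\la\equiv\mu$ modulo $2\La$ with all coordinates equal to $0$ or $1$. Since $w\mu=-\mu$, we have $w\la=\la$. We will prove that $\la\in\La_w^0$. Then Lemma \ref{square} gives $z^2\simeq(c_w^\eta)^2$ for $\eta=-(\mu+\la)/2$. As $z$ is a central element of a domain, it follows that $z\simeq c_w^\eta$.

\emph{Step 1.} Multiplying $z$ by a suitable $c_w^\tau$ we get $a\in S_w$ with $a^2\simeq\psi(v_{w\si})$, where $\si\in\La^+$ and $\si\equiv\la$ modulo $2\La$. By Lemma \ref{lift}, a lift $y\in\Ac_w$ of $a$ of large degree satisfies
$$
y^2\simeq z_\nu\,(K_{-w\si}\tp v_{w\si}),\qquad \nu\equiv\la \pmod{2\La}.
$$
Grade the domain $\Bc_w$ by the weight of the second tensor factor. The weights occurring on the right lie in the weight polytope of $V_\nu$ shifted by $w\si$. For each $u\in[w,m]$ its vertex $u\nu+w\si$ does occur, because $v_{u\nu}\in X_\nu$ and $v_{u\nu}\notin\p_w$. In a graded domain, the component of $y^2$ at a vertex is the square of a component of $y$. Hence $u\nu+w\si\in2\La$. This means that $u\la\equiv\la$ modulo $2\La$, and therefore
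\begin{equation}\label{fixed}
u\la=\la\qquad\text{for all }u\in[w,m].
\end{equation}

Take $u=m$ and write the corresponding component of $y$ as $K_{-\xi}y_0$, where $2\xi=m\nu+w\si$ and $y_0\in F\tp R_w$. By (\ref{pnu}), $y_0^2\simeq p_\nu\tp v_{m\nu}v_{w\si}$. Lemma \ref{top}, applied to the action on the second factor, gives a weight vector $y_1\in F$ with $y_1^2\simeq p_\nu$. For large $\tau$ the relation $(y_1K_{-2\tau})^2\simeq p_\nu K_{-2\tau}^2$ holds in $S$. Applying Lemma \ref{top} to $S$ we obtain singular vectors $a_1,a_2\in S$ such that
\begin{equation}\label{sq}
a_1^2\simeq p_\nu\,a_2^2 .
\end{equation}

\emph{Step 2.} By (\ref{fixed}) and Proposition \ref{scalars}, it remains to show that $\la\in\La_m^0$. Recall that $m$ is given by (\ref{mO}). Clearly $\om_n\in\La_m^0$. If $n-2r\geqslant2$, the centralizer of a point of $O$ contains $GL(n-r)$. The branching rule then shows that the weights from $\La(O)$ have zero coordinates at all places $r<j\leqslant n-r$, so $\ve_j\in\La_m^0$ for such $j$. Since $m\la=\la$, the weight $\la$ is an integer combination of these vectors and of the differences $\om_{n-i}-\om_i$, where
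$$
(\la,\al_i)=\pm1,\qquad\text{and either}\quad i<r\quad\text{or}\quad i=r=(n-1)/2 .
$$
Fix such an $i$. We must show that $\om_{n-i}-\om_i\in\La_m^0$. Note that $(\nu,\al_i)$ is odd.

The weight of $p_{\om_j}$ is $\om_s+\om_{n-s}-\om_n$, where $s=\min(j,n-j,r)$ and $\om_0=0$. Let $\al$ be $\al_i$ or $\al_{n-i}$. The singular vectors $p=p_{\om_i}$ and $p'=p_{\om_{n-i}}$ have the same weight. They are killed by $f_\al^2$ but not by $f_\al$, and they are killed by $f_\bt$ for $\bt\neq\al_i,\al_{n-i}$. All other $p_{\om_j}$ are killed by $f_\al$.

Let $D$ be the skew field of fractions of $S$. Let $D[t]$ be the skew polynomial ring with $tb=(K_{-\al}\tr b)t$. By the $q$-Leibniz rule, the map
$$
b\mapsto b(t)=\sum_{l\geqslant0}\frac{(f_\al^l\tr b)\,t^l}{(1)(2)\cdots(l)},\qquad (j)=1+q^{-2}+\dots+q^{-2(j-1)},
$$
is a homomorphism $S\to D[t]$. The polynomial $p(t)$ has degree one, so the right module $D[t]/p(t)D[t]$ is simple. Consider the monoid of non-zero $h\in D[t]$ with $h\,p(t)\simeq p(t)h$. Each of its elements can be written as $h=p(t)^{v(h)}h'$, where $h'$ is in the monoid and not in $p(t)D[t]$. Left multiplication by $h'$ is a non-zero endomorphism of the simple module, hence invertible. Therefore $v(h_1h_2)=v(h_1)+v(h_2)$.

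By (\ref{pcomm}), the monoid contains $b(t)$ for every singular $b$. So (\ref{sq}) implies that
$$
v\bigl(p_\nu(t)\bigr)=(\nu,\al_i)+(\nu,\al_{n-i})\,v\bigl(p'(t)\bigr)
$$
is even. Hence $p'(t)\in p(t)D$. Comparing coefficients we get $f_\al\tr p'=(f_\al\tr p)x$, where $x=p^{-1}p'$ has weight zero. This holds for both choices of $\al$. The same equality holds trivially for all other Chevalley generators, since they kill $p$ and $p'$.

For $q=1$ it follows that $x$ is a $G$-invariant rational function on $O$. For $q\neq1$, the formulas for the adjoint action show that $x$ commutes with all $e_\bt$ and $f_\bt K_\bt$, hence with the central simple algebra $F$. In both cases $x$ is a scalar. Finally, $z_\tau=\iota_-(v_{m\tau})p_\tau$ in $\Ac_m$ for all $\tau\in\La^+$. Applying $\pi$ gives $p_\tau\simeq c_m^{-\tau}$ in $S_m$. So $c_m^{\om_{n-i}-\om_i}$ is a scalar, as required.
\end{proof}

For example, take $n=3$ and $w=w_0$. The lattice of weights of $Z_w$ is $\Z(\ve_1-\ve_3)$ if $O$ has two eigenvalues and $2\Z(\ve_1-\ve_3)$ if it has three. So the stabilizers of primitive ideals depend on the class and not only on $w$.

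\section{Realization of symplectic leaves in $\Prim\C_q[O]$}

We handle two situations together. In the first, $G=GL(n)$, $\Xi=\{1\}$ and $N_w=L_w$. In the second, $G$ is arbitrary, $\Xi=T_2$ and $N_w=\{\la\in\La\mid w\la=-\la\}$. By Proposition \ref{centre} and Lemma \ref{square}, in both of them the algebra $Y_w=Z_w^\Xi$ is spanned by $c_w^\la$, $\la\in N_w$. The space of $\Xi$-orbits of primitive ideals of $S$, or of leaves if $q=1$, is the disjoint union of the sets $\Max Y_w$, $w\leqslant m$. By Proposition \ref{basis}(iii), $N_w\cap\La_{wu}\subset N_u$.

\begin{propn}\label{closure}
A point $\zeta\in\Max Y_u$ lies in the closure of a subset $X\subset\Max Y_w$ if and only if $w\leqslant u$ and the following holds. Whenever a finite sum
$$
\varphi=\sum_{\la\in N_w\cap\La^+_{wu}}\kappa_\la c_w^\la,\qquad \kappa_\la\in\C,
$$
vanishes on $X$, the sum $\varphi'=\sum_{\la\in N_w\cap\La_{wu}}\kappa_\la c_u^\la$ vanishes at $\zeta$.
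\end{propn}
\begin{proof}
Let $\xg\subset Y_w$ be the ideal of $X$, and put $P_X=S_w\cap\xg S_w^\circ$. The algebra $Z_w$ is finite \'etale over $Y_w$, and $S_w^\circ$ is free over $Z_w$. Hence $P_X$ is the intersection of the primitive ideals lying over $X$ or, for $q=1$, of the ideals of the leaves lying over $X$. In the latter case it is a Poisson ideal, so its zero set is a union of leaves. Thus $\zeta$ is in the closure of $X$ if and only if the preimage of $P_X$ in $S$ is contained in that of $P_\zeta$. This forces $P_w\subset P_u$, that is, $w\leqslant u$. Assume that $w\leqslant u$.

We claim that $P_X$ is spanned by products $a\varphi$, where $a\in S_w^\circ$ is a weight vector, $\varphi=\sum\kappa_\la c_w^\la$ is in $\xg$, and every term $\kappa_\la ac_w^\la$ lies in $S_w$. Let $\Gamma$ be the lattice of weights of $Y_w$. The ideal $P_X$ is graded by $\La/\Gamma$. The part of $S_w^\circ$ with weights in $\mu+\Gamma$ is $S_w^\circ[\mu]\tp Y_w$, and the corresponding part of $\xg S_w^\circ$ is $S_w^\circ[\mu]\tp\xg$. Write an element of $P_X$ from this part as $\sum_ia_ic_w^{\la_i}$, with $a_i\in S_w^\circ[\mu]$ and $c_w^{\la_i}\in Y_w$ of distinct weights. Then $a_i$ lies in
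$$
H_i=S_w^\circ[\mu]\cap S_wc_w^{-\la_i}.
$$
After multiplication by a common $c_w^\tau$, the spaces $S_wc_w^{-\la_i}$ become the images under $\Psi$ of the ideals $R_wv_{w(\tau-\la_i)}$. So the $H_i$ generate a distributive lattice, by Propositions \ref{basis}(i) and \ref{lattice}. For a finite family of subspaces with this property, there is a basis of the ambient space that contains a basis of each of them, \cite[Ch.~1, Proposition 7.1]{PP}. Expanding the $a_i$ in such a basis proves the claim.

Suppose that the condition of the proposition holds, and take a product $a\varphi$ as in the claim. If all its terms vanish in $S_u$, its image lies in $P_\zeta$. Otherwise we move a factor $c_w^\la$ from $\varphi$ to $a$, so that $a\in S_w$ and $\bar a\neq0$. By Lemma \ref{res}, all exponents in $\varphi$ then belong to $\La^+_{wu}$, and $\overline{a\varphi}=\bar a\varphi'\in P_\zeta$. So $\zeta$ is in the closure of $X$.

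Conversely, let $\zeta$ be in the closure of $X$, and let $\varphi$ be as in the proposition. For $a=\psi(v_{u\nu})$ with large $\nu$, Lemma \ref{res} gives $a\varphi\in P_X$ and $\bar a\varphi'\in P_\zeta$. Since $\bar a$ is invertible in $S_u^\circ$, the sum $\varphi'$ vanishes at $\zeta$.
\end{proof}

Now let $G=GL(n)$ and $q\neq1$. We write $c_w^\la$ for the elements of the quantum algebra and $c_w^\la(g)$ for the values of the classical functions. For $\la\in\La_m^0$, both $c_m^\la$ and $c_m^\la(g)$, $g\in O_m$, are non-zero constants. Their ratio is a character of $\La_m^0$. Extend it in any way to a character $\chi\colon\La\to\C^\times$, so that $c_m^\la=\chi(\la)c_m^\la(g)$ for $\la\in\La_m^0$. For a point $g\in O_w$ define $P_g\subset S$ as the kernel of the homomorphism
$$
S\longrightarrow S_w^\circ\Big/\sum_{\la\in L_w}\bigl(c_w^\la-\chi(\la)\,c_w^\la(g)\bigr)S_w^\circ .
$$
Here $L_w$ is given by (\ref{Lw}) and Proposition \ref{scalars}.

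\begin{thm}\label{main}
Let $O$ be a closed conjugacy class of $GL(n)$ and let $S$ be any quantization of $O$ in the sense of (Q1)--(Q3). In particular, one can take $S=\C_q[O]$ whenever $q$ is not a root of unity and $x_i/x_j\notin q^{2\Z}$ for $i\neq j$.

The ideals $P_g$, $g\in O$, are exactly the kernels of irreducible representations of $S$. One has $P_g=P_{g'}$ if and only if $g$ and $g'$ lie on the same symplectic leaf. The induced map from the space of leaves of $O$ to $\Prim S$ is a $T$-equivariant homeomorphism.
\end{thm}
\begin{proof}
The algebra $\C_q[O]$ is a quantization by Proposition \ref{gl}. The element $m$ and the sets $\La_w^0$, $L_w$, $\La^+_{wu}$ are the same for $S$ and for $\C[O]$, by Lemma \ref{mJ} and Propositions \ref{scalars} and \ref{basis}(ii).

For $\la\in L_w$, the weight $w\la-\la$ of $c_w^\la$ is zero if and only if $\la\in\La_w^0$. For such $\la$, Lemma \ref{res} with $u=m$ and $a=1$ shows that the scalars $c_w^\la$ and $c_m^\la$ coincide. By Proposition \ref{centre}, $Z_w$ is therefore the quotient of the group algebra of $L_w$ by the relations $c_w^\la=c_m^\la$, $\la\in\La_w^0$. This description is valid in both the quantum and the classical case. By the choice of $\chi$, the assignment $c_w^\la\mapsto\chi(\la)c_w^\la(\cdot)$ is a weight preserving isomorphism from the quantum centre to the classical one.

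These isomorphisms give a $T$-equivariant bijection between leaves and primitive ideals, which takes the leaf through $g$ to $P_g$. The character $\chi$ is the same for all $w$, so the bijection respects the condition of Proposition \ref{closure}. There are finitely many strata, hence it commutes with taking the closure of an arbitrary subset.
\end{proof}

\begin{corollary}\label{exact}
In the setting of Theorem \ref{main} the following holds.
\begin{itemize}
\item[(i)] $P_g\subset P_{g'}$ if and only if $g'$ lies in the closure of the leaf through $g$. The prime ideals of $S$ are in an inclusion reversing bijection with the irreducible closed Poisson subvarieties of $O$.
\item[(ii)] $P_g=0$ if and only if $g\in B_+B_-$. In particular, this is so for all diagonal $g$.
\item[(iii)] Fix a regular $\nu\in\La^+$. An $S$-module is exact if and only if $K_{-2\nu}$ is not nilpotent on it. In particular, $S$ acts exactly on every non-zero $U_q(\g)$-module on which the action of $\C_q[G]$ factors through $S$.
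\end{itemize}
\end{corollary}
\begin{proof}
Prime ideals of $S$ correspond to irreducible closed subsets of $\Prim S$, so (i) follows from the theorem. For (ii), note that $S_1^\circ=F$ is simple, while $P_w\neq0$ for $w\neq1$. Since $S$ is noetherian, a non-zero ideal of $S$ localizes to a non-zero ideal of $F$. So it contains a power of $K_{-2\nu}$. These powers are non-zero in $S$, which proves (iii).
\end{proof}

The modules attached in \cite{AM} to the points of $O\cap T$ are covered by part (iii).

We conclude with the other reductive groups. Quantizations of closed classes of the orthogonal and symplectic groups and of $G_2$ are constructed in \cite{M1,AM2,BMO,M2}. A flat formal deformation of $\C[O]$ of this kind satisfies (Q1)--(Q3) after extension of scalars, as one sees by reducing elements and invariant ideals modulo $\hbar$.

\begin{thm}\label{general}
Let $O$ be a closed conjugacy class of a connected complex reductive group. Suppose that $q$ is not a root of unity, and let $S$ be a quantization of $O$ in the sense of (Q1)--(Q3). Then $(\Prim S)/T_2$ is $T$-equivariantly homeomorphic to the space of $T_2$-orbits of symplectic leaves of $O$.
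\end{thm}
\begin{proof}
By Lemmas \ref{mJ} and \ref{square}, both spaces are identified $T$-equivariantly with the disjoint union over $w\leqslant m_O$ of the tori $\Hom(N_w,\C^\times)$, where $N_w=\{\la\in\La\mid w\la=-\la\}$. By Propositions \ref{closure} and \ref{basis}(ii), they induce the same topology on this union.
\end{proof}

\end{document}
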